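\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Rewriting systems for graphs of free groups]{Finite complete
rewriting systems for graphs of free groups by reduction to a single vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Linton proved that if $G$ is the fundamental group of a finite graph
of finitely generated free groups, then the free product of $G$ with a free
group of rank at most two has a finite complete rewriting system. We give a
short proof of their theorem, which also shows that rank one always suffices.
The main observation is that, after a change of generators, $G*\Z$ is a
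multiple HNN-extension of one finitely generated free group. The only outside
result used is the normal form theorem for HNN-extensions. As an application
of the method, we show that no free factor is needed for an amalgam of two
finitely generated free groups over a finitely generated subgroup.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

A finite complete rewriting system for a group is a finite list of
substitutions which, applied in any order, bring every word to a normal form
depending only on the element it represents. Such a system solves the word
problem and provides a regular language of unique representatives. Groups known
to have one include surface groups \cite{LeChenadec}, constructible soluble
groups \cite{GS} and many three-manifold groups \cite{HS}. Whether all
hyperbolic groups, one-relator groups or limit groups have one are well-known
problems; see \cite{DDM}.

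Gray--Linton \cite{GL} recently made progress on each of these problems by
means of the theorem below. Throughout, $F_k$ is the free group of rank $k$,
graphs are connected, and in a \emph{graph of finitely generated free groups}
both the vertex groups and the edge groups are free of finite rank.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]
\label{thm:GL}
Let $G$ be the fundamental group of a finite graph of finitely generated free
groups, with underlying graph $\Gamma$. The following groups have finite
complete rewriting systems:
\begin{enumerate}
\item $G*F_k$, for $k=\min\{2,|V(\Gamma)|-1\}$;
\item $G*\Z$, provided that $G$ has a proper subgroup of finite index.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. It yields a stronger
statement, which contains both parts of Theorem~\ref{thm:GL}.

\begin{theorem}
\label{thm:main}
Let $G$ be the fundamental group of a finite graph of finitely generated free
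groups. Then $G*F_k$ has a finite complete rewriting system for every
$k\geqslant 1$. If the graph has only one vertex, then so does $G$.
\end{theorem}

The proof in \cite{GL} has two stages. The first introduces rewriting systems
compatible with a family of subgroups, constructs them for free groups from
Schreier graphs, and proves a combination theorem for them. This gives a system
for $G*F_{|V(\Gamma)|-1}$. The second stage lowers the rank of the free factor.
Copies of the graph of groups are glued along a spanning tree, the groups so
obtained are matched with finite index subgroups of $G*F_2$ and $G*\Z$, and the
theorem of Groves--Smith \cite{GS} on finite extensions is applied.

We replace the whole of the second stage by a change of generators:
Proposition~\ref{prop:vertex} shows that $G*\Z$ is itself a graph of finitely
generated free groups with \emph{one} vertex. This is the main new point. It
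leaves only the one-vertex case, which we prove directly in
Section~\ref{sec:free}. The rules used there are in substance those of
\cite{GL}, with one particular choice: cosets are represented by their shortlex
least words. With that choice every rule decreases a single explicit
complexity. This takes the place of the two termination arguments in
\cite[Theorems 2.9 and 3.1]{GL}, and compatible systems are not needed. We do
not reprove the general combination theorem of \cite{GL}, which allows non-free
vertex groups and is used there for graph manifolds.

A small variation of the rules removes the factor $\Z$ from
\cite[Corollary 1.2]{GL}, settling a point left open in \cite[Section 5]{GL}.
This result plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:amalgam}
Every amalgamated product $A*_CB$ of free groups $A$, $B$, $C$ of finite rank
has a finite complete rewriting system.
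\end{theorem}

Several of the ingredients are old. Separating subgroups by conjugating them
with powers of a free generator, so that one stable letter can serve for all of
them, goes back to the two-generator embedding of Higman--Neumann--Neumann
\cite{HNN}. Merging edges in this way is a form of folding \cite{BF}, and a
related device is used in \cite[Section 3]{Amalgam} to turn HNN-extensions into
amalgams. Lemma~\ref{lem:prefix} is a form of the classical theory of Schreier
transversals and is familiar in prefix-rewriting \cite{MO}. Our complexity is a
variant of the wreath product orderings in \cite{Sims}. Complete, but in
general infinite, systems that move edge group elements across a word can be
found in \cite[Section 7]{DDM}.

\section{Combining the vertex groups}
\label{sec:combining}

\subsection{Rewriting systems for groups}
\label{sec:rewriting}

Let $\Sigma$ be a finite alphabet and let $\epsilon\in\Sigma^*$ be the empty
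word. A \emph{rewriting system} is a set of rules $u\to v$ with
$u,v\in\Sigma^*$. To apply a rule is to replace a subword $u$ by $v$, and a
word is \emph{irreducible} if no rule applies to it. The system is
\emph{terminating} if no word can be rewritten forever. It is \emph{complete}
if, in addition, each word can be rewritten to only one irreducible word. It is
a system \emph{for} a group $G$ if its rules form a monoid presentation of $G$.

Suppose that $\Sigma$ generates $G$ as a monoid and that the rules hold in $G$.
To see that they form a complete system for $G$, it is enough to check that
\begin{enumerate}
\item[(a)] the system is terminating, and
\item[(b)] distinct irreducible words represent distinct elements of $G$.
\end{enumerate}
Indeed, every maximal sequence of rewritings of a word for $g\in G$ then ends
at the one irreducible word for $g$.

\subsection{Graphs of groups}

Consider a finite graph of groups with vertices $0,\dots,n$ and vertex groups
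$G_0,\dots,G_n$, where any vertex may be chosen as $0$. Take a spanning tree
and orient it away from $0$. Orient the other edges arbitrarily. Number the
edges $1,\dots,m$, and let edge $j$ run from $o(j)$ to $\tau(j)$. We choose the
numberings so that the tree edges are $1,\dots,n$ and
\[
o(j)<\tau(j)=j\qquad(1\leqslant j\leqslant n).
\]
Edge $j$ determines an isomorphism $\phi_j\colon A_j\to B_j$ between the images
$A_j\leqslant G_{o(j)}$ and $B_j\leqslant G_{\tau(j)}$ of its edge group. Put
$W=G_0*\dots*G_n$. The \emph{fundamental group} $G$ is obtained from $W$ by
adding generators $t_{n+1},\dots,t_m$ and the relations
\begin{align}
a&=\phi_j(a) &&(j\leqslant n,\ a\in A_j), \label{eq:tree}\\
t_jat_j^{-1}&=\phi_j(a) &&(j>n,\ a\in A_j); \label{eq:other}
\end{align}
see \cite[Section I.5]{Serre}.

When there is just one vertex, with group $F$, we call $G$ a \emph{multiple
HNN-extension} of $F$. Let $T$ be its set of stable letters $t_j$, which may be
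empty. Each $s\in T^{\pm1}$ has an \emph{associated subgroup}
$H_s\leqslant F$, namely $A_j$ for $s=t_j$ and $B_j$ for $s=t_j^{-1}$. Thus
$sH_ss^{-1}=H_{s^{-1}}$. We shall use the normal form theorem for these groups;
see \cite[Theorem IV.2.1]{LS} for one stable letter and \cite{Higgins} in
general.

\begin{theorem}[Normal form theorem]
\label{thm:nf}
For each $s\in T^{\pm1}$, choose a set $U_s$ of representatives for the cosets
$H_sg$ in $F$, with $1\in U_s$. Every element of $G$ has a unique expression
\[
g_0s_1g_1\cdots s_\ell g_\ell
\]
in which $\ell\geqslant0$, $g_0\in F$, $s_i\in T^{\pm1}$ and $g_i\in U_{s_i}$
for $1\leqslant i\leqslant \ell$, and $g_i\neq1$ whenever $s_{i+1}=s_i^{-1}$.
\end{theorem}

\subsection{Reduction to a single vertex}

The idea is to let the generator of $\Z$ act as a stable letter for all the
edges of the spanning tree at once.

\begin{proposition}
\label{prop:vertex}
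Let $G$ be the fundamental group of a finite graph of finitely generated free
groups. Then $G*\Z$ is a multiple HNN-extension of a finitely generated free
group, with finitely many stable letters and finitely generated associated
subgroups.
\end{proposition}

\begin{proof}
If all the vertex groups are trivial, then $G*\Z$ is free of finite rank and
there is nothing to prove. So assume that there is an element $x\neq1$ in
$G_0$. Write $\Z=\langle t\rangle$, so that $G*\Z$ is the quotient of
\[
P=W*\langle t\rangle*\langle t_{n+1}\rangle*\dots*\langle t_m\rangle
\]
by the relations \eqref{eq:tree} and \eqref{eq:other}.

We first conjugate the vertex groups. Define elements of $G_0*\langle t\rangle$
by
\[
c_j=t\,(txt^{-1})^j,\qquad \gamma_0=1,\qquad \gamma_j=c_j\gamma_{o(j)}
\qquad(1\leqslant j\leqslant n),
\]
and define an endomorphism $\theta$ of $P$ by
\[
t\mapsto t,\qquad g\mapsto\gamma_i^{-1}g\gamma_i\quad(g\in G_i),\qquad
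t_j\mapsto\gamma_{\tau(j)}^{-1}t_j\gamma_{o(j)}.
\]
It fixes $G_0$ pointwise and fixes $t$, so it fixes every $\gamma_i$. Hence it
is an automorphism, whose inverse is given by the same formulas with each
$\gamma_i$ inverted. Apply $\theta$ to the relations of edge $j$, and then
multiply both sides by $\gamma_{\tau(j)}$ on the left and by
$\gamma_{\tau(j)}^{-1}$ on the right. The relations \eqref{eq:other} are
unchanged. Since $\gamma_j\gamma_{o(j)}^{-1}=c_j$, the relations
\eqref{eq:tree} become $c_jac_j^{-1}=\phi_j(a)$.

Now introduce a new generator $z=txt^{-1}$, so that $c_j=tz^j$. We find that
$G*\Z$ is obtained from the finitely generated free group
$F=W*\langle z\rangle$ by adding the generators $t,t_{n+1},\dots,t_m$, the
relations \eqref{eq:other}, and the relations
\begin{equation}
\label{eq:new}
txt^{-1}=z,\qquad t\,(z^jaz^{-j})\,t^{-1}=\phi_j(a)
\qquad(1\leqslant j\leqslant n,\ a\in A_j).
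\end{equation}
The subgroups $z^jWz^{-j}$ of $F$, for $0\leqslant j\leqslant n$, generate
their free product. So do the subgroups $\langle z\rangle,G_1,\dots,G_n$. As
$B_j\leqslant G_j$ for $j\leqslant n$, it follows that $F$ contains the
finitely generated subgroups
\[
\langle x\rangle*zA_1z^{-1}*\dots*z^nA_nz^{-n}
\qquad\text{and}\qquad
\langle z\rangle*B_1*\dots*B_n.
\]
Since $x$ has infinite order, the assignments $x\mapsto z$ and
$z^jaz^{-j}\mapsto\phi_j(a)$ define an isomorphism from the first to the
second, factor by factor. The relations \eqref{eq:new} say exactly that $t$ is
a stable letter for this isomorphism.
\end{proof}

\section{Finite complete rewriting systems for HNN-extensions of free groups}
\label{sec:free}

In this section we treat the one-vertex case and deduce Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:hnn}
Let $G$ be a multiple HNN-extension of a finitely generated free group $F$,
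with finitely many stable letters and finitely generated associated subgroups.
Then $G$ has a finite complete rewriting system.
\end{theorem}

\subsection{Coset representatives in free groups}

Fix a basis $X$ of $F$ and a total order on $X^{\pm1}$. The \emph{shortlex}
order $\prec$ compares words over $X^{\pm1}$ first by length and then
lexicographically. It is a well-order, and for any word $r$ we have $v\prec u$
if and only if $vr\prec ur$.

For $H\leqslant F$, call a word $u$ \emph{$H$-minimal} if there is no word
$v\prec u$ with $Hv=Hu$. Every coset $Hg$ contains exactly one $H$-minimal
word. That word is freely reduced, and for the coset $H$ it is $\epsilon$.

\begin{lemma}
\label{lem:prefix}
Let $H\leqslant F$ be generated by words of length at most $N$. If a freely
reduced word is not $H$-minimal, then it has a prefix of length at most $N+1$
that is not $H$-minimal.
\end{lemma}

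\begin{proof}
Let $u$ be the shortest prefix that is not $H$-minimal. Then $u=u'x$, where $x$
is a letter and $u'$ is $H$-minimal. Let $v\prec u$ be the $H$-minimal word in
$Hu$. If $v$ had the form $v'x$, then we would have $v'\prec u'$ and
$Hv'=Hu'$, which is impossible. So the word $uv^{-1}$ is freely reduced.

This word represents an element of $H$. It therefore arises by free
cancellation from a concatenation $y_1\cdots y_r$ of words of length at most
$N$, each representing an element of $H$. A free cancellation in a word does
not enlarge the set of elements of $F$ represented by its prefixes. Hence
$u'=y_1\cdots y_{i-1}p$ in $F$, for some $i$ and some prefix $p$ of $y_i$. Thus
$Hu'=Hp$, and the minimality of $u'$ gives $|u'|\leqslant|p|\leqslant N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hnn}}

Choose $N$ so that every associated subgroup $H_s$ is generated by words of
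length at most $N$. For $g\in F$, let $[g]$ be the freely reduced word
representing $g$. Over the alphabet $\Sigma=X^{\pm1}\cup T^{\pm1}$ take the
rules
\begin{align}
yy^{-1}&\to\epsilon, \tag{R1}\label{R1}\\
su&\to[suv^{-1}s^{-1}]\,sv. \tag{R2}\label{R2}
\end{align}
Here $y\in\Sigma$ and $s\in T^{\pm1}$, and $u,v$ range over the words in
$X^{\pm1}$ with
\[
|u|\leqslant N+1,\qquad v\prec u,\qquad H_su=H_sv.
\]
The last condition ensures that $suv^{-1}s^{-1}\in F$. There are finitely many
rules, and they hold in $G$. We check conditions (a) and (b) of
Section~\ref{sec:rewriting}.

(a) Write a word over $\Sigma$ as $w_0s_1w_1\cdots s_\ell w_\ell$, with each
$s_i\in T^{\pm1}$ and each $w_i$ a word over $X^{\pm1}$. Its \emph{complexity}
is the tuple
\[
(\ell,w_\ell,w_{\ell-1},\dots,w_0).
\]
Compare these tuples lexicographically, using $\prec$ on the words. This is a
well-order, because the first entry fixes the length of the tuple. A rule
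\eqref{R1} either lowers $\ell$, or shortens one $w_i$ and changes nothing
else. A rule \eqref{R2} applied at $s_i$ replaces $w_i=ur$ by $vr\prec ur$, and
the only other entry it can change is $w_{i-1}$, which comes later in the
tuple. So every rule lowers the complexity, and the system terminates.

(b) Let $w_0s_1w_1\cdots s_\ell w_\ell$ be irreducible. Since \eqref{R1} does
not apply, every $w_i$ is freely reduced, and $w_i\neq\epsilon$ whenever
$s_{i+1}=s_i^{-1}$. Since \eqref{R2} does not apply, Lemma~\ref{lem:prefix}
shows that $w_i$ is $H_{s_i}$-minimal for every $i\geqslant1$. So the word
spells a normal form as in Theorem~\ref{thm:nf}, where $U_s$ is the set of
$H_s$-minimal words. By that theorem, distinct irreducible words represent
distinct elements of $G$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If the graph has one vertex, then Theorem~\ref{thm:hnn} applies to $G$. For an
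arbitrary graph and $k\geqslant1$, adding $k-1$ loops with trivial edge groups
gives a finite graph of finitely generated free groups with fundamental group
$G*F_{k-1}$. By Proposition~\ref{prop:vertex}, Theorem~\ref{thm:hnn} applies to
$(G*F_{k-1})*\Z=G*F_k$. This proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:GL}. \qed

\subsection{An application to amalgamated products}

The same complexity works when coset representatives take the place of stable
letters. We need two further classical results. The first is M.~Hall's theorem:
a finitely generated subgroup of a free group of finite rank is a free factor
of a subgroup of finite index \cite[Proposition I.3.10]{LS}. The second is the
normal form theorem for an amalgam $F*_HB$ \cite[Section I.1.2]{Serre}. It says
that, once representatives have been chosen for the cosets $Hg\neq H$ in $F$
and in $B$, every element is uniquely a product $hr_1\cdots r_q$ in which
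$h\in H$ and the $r_i$ are representatives taken alternately from the two
factors.

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
By Hall's theorem, $B$ has a finite index subgroup $H=C*E$. The group
$F=A*E=A*_CH$ is free with a finite basis $X$, and $A*_CB=F*_HB$. Choose $N$ so
that $H$ is generated by words over $X^{\pm1}$ of length at most $N$. Let $S$
be a set of representatives for the finitely many cosets $Hb\neq H$ in $B$, and
take the alphabet $X^{\pm1}\cup S$.

Each $b\in B$ is represented by a unique word $[b]$ of the form $w$ or $ws$,
where $w$ is a freely reduced word over $X^{\pm1}$ representing an element of
$H$, and $s\in S$. Take the rules
\[
xx^{-1}\to\epsilon,\qquad ss'\to[ss'],\qquad su\to[suv^{-1}]\,v,
\]
where $x\in X^{\pm1}$ and $s,s'\in S$, and where $u,v$ are words over
$X^{\pm1}$ with $|u|\leqslant N+1$, $v\prec u$ and $Hu=Hv$. There are finitely
many rules, and they hold in $F*_HB$.

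Define the complexity as before, with $S$ in place of $T^{\pm1}$. The first
rule shortens some $w_i$ and the second lowers $\ell$. In the third,
$suv^{-1}\in B\setminus H$, so $[suv^{-1}]$ ends in a letter of $S$. This rule
therefore lowers the complexity just as \eqref{R2} does. Hence (a) holds.

In an irreducible word $w_0s_1w_1\cdots s_\ell w_\ell$, every $w_i$ is freely
reduced and $w_1,\dots,w_{\ell-1}$ are non-empty. By Lemma~\ref{lem:prefix},
$w_1,\dots,w_\ell$ are $H$-minimal. Write $w_0=hr$ in $F$, with $h\in H$ and
$r$ an $H$-minimal word, and omit $r$ and $w_\ell$ if they are empty. The
result is a normal form for $F*_HB$ from which the irreducible word can be
recovered. Hence (b) holds.
\end{proof}

\section{Concluding remarks and open questions}

The factor $\Z$ cannot be left out of Proposition~\ref{prop:vertex}. A
non-trivial multiple HNN-extension of a free group maps onto $\Z$, whereas
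Burger--Mozes \cite{BM} constructed simple groups that are amalgams of finitely
generated free groups over subgroups of finite index. For rewriting systems, on
the other hand, Theorems~\ref{thm:hnn} and~\ref{thm:amalgam} dispense with the
factor when the graph has one vertex or one edge. We have not proved this for
other graphs, and so we leave the following case of a question from
\cite[Section 5]{GL}.

\begin{question}
Does Theorem~\ref{thm:main} hold with $k=0$ for every finite graph of finitely
generated free groups?
\end{question}

\end{document}
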